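\documentclass[11pt,a4paper]{article}
\usepackage[american]{babel}
\usepackage{a4}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{A short proof of the convergence of discrete period matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
G\"unther showed that the discrete period matrices of quadrangulations of a compact polyhedral surface converge to its period matrix under uniform angle bounds, and he described the limiting behavior of the blocks of the complete discrete period matrix. We derive this theorem from the discrete Riemann bilinear identity and one pointwise interpolation estimate. We obtain the stated rate for the discrete period matrix, including the linear rate for adapted quadrangulations. The same rate holds for the blocks if the diagonals are orthogonal. For general quadrangulations we prove a slower rate for the blocks, and we show by an example that the faster one is false.
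\end{abstract}

\raggedbottom
\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex}

\section{Introduction}\label{sec:intro}

Discrete Riemann surfaces and their period matrices go back to Mercat \cite{Me01,Me01b}. For triangulated polyhedral surfaces, Bobenko and Skopenkov \cite{BoSk16} proved convergence to the classical period matrix. In terms of the maximal edge length $h$, their error bound $\lambda(h)$ equals $h$, $h|\log h|$, or $h^{2\gamma_\Sigma}$, according as the largest cone angle $2\pi/\gamma_\Sigma$ is less than, equal to, or greater than $4\pi$. Bobenko and B\"ucking \cite{BoBu21} reached $\lambda(h)=h$ in all cases by refining the triangulation near the singularities. A different discretization was studied by Wilson \cite{Wi08}.

The theory for arbitrary quadrilaterals was developed by Bobenko and G\"unther \cite{BoG17} and used for computations on translation surfaces in \cite{CFM23}. Its convergence theorem is due to G\"unther \cite[Theorem~4.3]{G23}, whose proof is the only one we know. He first establishes the convergence of Dirichlet energies by a nonconforming finite element analysis, which needs Strang's lemma, an approximation estimate, and a consistency estimate. He then writes the energies as quadratic forms and recovers the period matrices from them by matrix inequalities.

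We compare holomorphic differentials directly. Integrating a holomorphic differential $\Omega$ along the diagonals gives a closed discrete differential $\hat\Omega$ with exactly the same periods. Let $\omega$ be the discrete holomorphic differential with the same $a$-periods. By the bilinear identity, the $dz$-part and the $d\bar z$-part of $\omega-\hat\Omega$ have equal norms. The $d\bar z$-part does not involve the unknown $\omega$, so it is bounded by the interpolation error $\hat\Omega-\Omega$. A second use of the identity expresses the error of the period matrix as an integral against $\hat\Omega-\Omega$. Thus only the interpolation error has to be estimated.

This use of the bilinear relations is borrowed from the theory of quasiconformal deformations, where it leads to the Ahlfors--Rauch variational formula; see \cite{Ah60,KT80}. The interpolation is the de Rham map, which is also used in \cite{Wi08} and, for functions, in \cite{BoSk16,G23}. Treating faces near and far from a singularity separately follows \cite{BoSk16}.

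One point about the statement needs care. We prove all limits in \cite[Theorem~4.3]{G23} under the original hypotheses, with the rate $\lambda(h)$ for the discrete period matrix. By a convention in \cite[Section~3.5]{G23}, however, every limit in that theorem carries the rate $\lambda(h)$, including those for the blocks of the complete discrete period matrix. We prove this for orthodiagonal quadrangulations. \emph{For general quadrangulations it is false.} There we obtain the rate $h^{\gamma_\Sigma}$ for the blocks, and we show for each $\gamma_\Sigma\le2/3$ that no larger exponent is valid for all surfaces.

Chapter~\ref{sec:basic} contains the definitions and the bilinear identity, Chapter~\ref{sec:interpolation} the interpolation estimate, and Chapter~\ref{sec:convergence} the convergence theorem. The counterexample, on which nothing else depends, is given in Chapter~\ref{sec:example}. We prove all facts about discrete Riemann surfaces that we use.

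\section{Discrete Riemann surfaces and their periods}\label{sec:basic}

The setting is that of \cite{G23}, and the results of this chapter are known \cite{Me01b,BoSk16,BoG17}. We describe the quadrangulations in Section~\ref{sec:surfaces}, discrete differentials in Section~\ref{sec:differentials}, and period matrices in Section~\ref{sec:periods}.

\subsection{Discrete Riemann surfaces}\label{sec:surfaces}

Let $\Sigma$ be a closed oriented polyhedral surface of genus $g\ge1$, and let $S$ be its finite set of conical singularities. The cone angle at $O\in S$ is written $2\pi/\gamma_O$, and $\gamma_\Sigma$ is the minimum of $1$ and all $\gamma_O$. The complex structure is given by isometric charts away from $S$ and by the charts $g_O(r,\psi)=r^{\gamma_O}\exp(i\gamma_O\psi)$, where $(r,\psi)$ are polar coordinates on a fixed disk $D_O$ around $O$.

A \emph{discretization} $\Lambda$ is a decomposition of $\Sigma$ into finitely many flat embedded quadrilaterals, not necessarily convex. Its vertices include $S$ and are colored black and white so that each edge has one end of each color. Its maximal edge length is $h$. If a face $Q$ has the vertices $b_-,w_-,b_+,w_+$ in counterclockwise order, with $b_\pm$ black, we put, in an isometric chart $z$ of $Q$,
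\[
e_Q:=b_+-b_-,\qquad e_Q^*:=w_+-w_-,\qquad \rho_Q:=-ie_Q^*/e_Q.
\]
Then $2\area(Q)=\im(\bar e_Qe_Q^*)$. Drawn as arcs inside the faces, the black and the white diagonals form dual cell decompositions $\Gamma$ and $\Gamma^*$ of $\Sigma$, and $e_Q$ meets $e_Q^*$ with intersection number $+1$.

\begin{definition}
Let $0<\phi\le\pi/2$. The discretization is \emph{$\phi$-regular} if in every face all interior angles are at least $\phi$ and the angle between $e_Q$ and $e_Q^*$ lies in $[\phi,\pi-\phi]$. It is \emph{orthodiagonal} if all $\rho_Q$ are real. It is \emph{$h$-adapted} if $|g_O(u)-g_O(v)|\le h$ for all edges $uv$ in $D_O$ whenever $\gamma_O\le1/2$.
\end{definition}

\subsection{Discrete differentials and the bilinear identity}\label{sec:differentials}

For a one-form $\omega=p\,dz+q\,d\bar z$ in isometric charts, we write $\omega^{1,0}=p\,dz$, $\omega^{0,1}=q\,d\bar z$, $|\omega|^2=2|p|^2+2|q|^2$, and $\|\omega\|^2=\int_\Sigma|\omega|^2$. We fix a canonical homology basis $a_1,\dots,a_g,b_1,\dots,b_g$.

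\begin{definition}
A \emph{discrete differential} is a one-form $\omega=p_Q\,dz+q_Q\,d\bar z$ with constant coefficients on each face. It is determined by the numbers $\omega(e_Q)$ and $\omega(e_Q^*)$, which can be chosen freely. It is \emph{closed} if these numbers form cocycles on $\Gamma$ and $\Gamma^*$. The values of the two cocycles on $a_k$ and $b_k$ are the \emph{black periods} $A_k^B,B_k^B$ and the \emph{white periods} $A_k^W,B_k^W$. A closed $\omega$ is \emph{discrete holomorphic} if $\omega^{0,1}=0$, that is, if $\omega(e_Q^*)=i\rho_Q\,\omega(e_Q)$ for all $Q$.
\end{definition}

These are the differentials of type $\Diamond$ in \cite{BoG17,G23}, where each edge of the medial graph carries half the value of the parallel diagonal. We set
\[
\{\omega,\eta\}:=\sum_Q\omega(e_Q)\,\eta(e_Q^*).
\]
The formula for the area of a face gives
\begin{equation}\label{eq:wedge}
2\int_\Sigma\omega\wedge\eta=\{\omega,\eta\}-\{\eta,\omega\}.
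\end{equation}

\begin{lemma}\label{lem:bilinear}
Closed discrete differentials $\omega,\eta$ satisfy
\begin{equation}\label{eq:bilinear}
\{\omega,\eta\}=\sum_{k=1}^g\left(A_k^B(\omega)B_k^W(\eta)-B_k^B(\omega)A_k^W(\eta)\right).
\end{equation}
If all black and white $a$-periods of $\eta$ vanish, then $\|\eta\|=\sqrt2\,\|\eta^{0,1}\|$.
\end{lemma}

\begin{proof}
The chain $c=\sum_Q\eta(e_Q^*)\,e_Q$ on $\Gamma$ is a cycle, since $\eta$ is a cocycle on $\Gamma^*$. Its intersection number with a cycle on $\Gamma^*$ is the value of $\eta$ on that cycle. Hence $c$ is homologous to $\sum_k(B_k^W(\eta)a_k-A_k^W(\eta)b_k)$, and evaluating $\omega$ on $c$ gives \eqref{eq:bilinear}. If $\eta$ has no $a$-periods, then neither has $\bar\eta$. So \eqref{eq:wedge} and \eqref{eq:bilinear} yield
\[
0=i\int_\Sigma\eta\wedge\bar\eta=\|\eta^{1,0}\|^2-\|\eta^{0,1}\|^2.\qedhere
\]
\end{proof}

\subsection{Discrete period matrices}\label{sec:periods}

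By Lemma~\ref{lem:bilinear}, a discrete holomorphic differential is determined by its $2g$ black and white $a$-periods. These can be prescribed arbitrarily. Indeed, if $\Lambda$ has $n_0$ vertices and $n_2$ faces, the closed differentials form a space of dimension $n_0-2+4g=n_2+2g$, and holomorphicity imposes $n_2$ linear conditions.

\begin{definition}
For $Y\in\{B,W\}$, let $\omega_k^Y$ be the discrete holomorphic differential with $A_k^Y=1$ whose other $a$-periods vanish. For $X\in\{B,W\}$, put $\Pi^{X,Y}_{jk}:=B_j^X(\omega_k^Y)$. The \emph{complete discrete period matrix} and the \emph{discrete period matrix} are
\[
\tilde\Pi:=\begin{pmatrix}\Pi^{B,W}&\Pi^{B,B}\\ \Pi^{W,W}&\Pi^{W,B}\end{pmatrix}
\quad\text{and}\quad
\Pi:=\frac{\Pi^B+\Pi^W}{2},\quad\text{where }\Pi^X:=\Pi^{X,B}+\Pi^{X,W}.
\]
\end{definition}

Thus $\Pi^B$ and $\Pi^W$ list the black and the white $b$-periods of the differentials $\omega_k:=\omega_k^B+\omega_k^W$. Their smooth counterparts are the holomorphic differentials $\Omega_k$ with $\int_{a_j}\Omega_k=\delta_{jk}$ and the period matrix $(\Pi_\Sigma)_{jk}=\int_{b_j}\Omega_k$.

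On discrete holomorphic differentials, $\{\omega,\eta\}=\sum_Qi\rho_Q\,\omega(e_Q)\eta(e_Q)$ is symmetric. Inserting the $\omega_k^Y$ into \eqref{eq:bilinear}, we see that $\tilde\Pi$ is symmetric.

\section{The interpolation error}\label{sec:interpolation}

This chapter contains all the analysis that the convergence theorem needs. We prove a pointwise bound in Section~\ref{sec:pointwise} and integrate it in Section~\ref{sec:integrated}.

Fix $0<R\le1/2$ such that each $D_O$ contains the closed disk of radius $2R$ around $O$. From now on, $\Lambda$ is $\phi$-regular and $h\le R/8$. The letter $C$ denotes constants that depend only on $\phi$, on $\Sigma$ with the choices made above, and on the smooth differentials involved.

\begin{definition}
The \emph{interpolant} of a holomorphic differential $\Omega$ is the discrete differential $\hat\Omega$ with $\hat\Omega(e_Q)=\int_{b_-}^{b_+}\Omega$ and $\hat\Omega(e_Q^*)=\int_{w_-}^{w_+}\Omega$, where the paths of integration lie in $Q$.
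\end{definition}

By Cauchy's theorem, $\hat\Omega$ is closed, and both its black and its white periods are the periods of $\Omega$.

\subsection{A pointwise bound}\label{sec:pointwise}

Let $uv$ be a longest side of a face $Q$, and let $\ell\le h$ be its length. Since $Q$ consists of two adjacent triangles of diameter at most $2\ell$, any two of its points are joined within $Q$ by a path of length at most $4\ell$.

Both diagonals have length at least $\ell\sin\phi$ (compare \cite[Lemma~3.9]{G23}). To see this, let $v'$ be the other neighbor of $u$ in $Q$. The angle $\angle vuv'\in[0,\pi]$ is either the interior angle at $u$ or the sum of the other three, so it is at least $\phi$. Hence $|v-v'|\ge\ell\sin\phi$, and exchanging $u$ and $v$ treats the second diagonal. As the angle between the diagonals lies in $[\phi,\pi-\phi]$, every constant form $\eta$ on $Q$ satisfies
\begin{equation}\label{eq:diagonals}
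|\eta|\le C\ell^{-1}\left(|\eta(e_Q)|+|\eta(e_Q^*)|\right).
\end{equation}

\begin{lemma}\label{lem:pointwise}
Let $x\in Q$ have distance $r\in(0,R)$ from $O\in S$, and put $\gamma:=\min\{1,\gamma_O\}$. Then, at $x$,
\[
|\Omega|\le Cr^{\gamma-1}\qquad\text{and}\qquad|\hat\Omega-\Omega|\le Cr^{\gamma-1}\frac{\ell}{r+\ell}.
\]
At points of distance at least $R$ from $S$, we have $|\Omega|\le C$ and $|\hat\Omega-\Omega|\le Ch$.
\end{lemma}

\begin{proof}
On $D_O$ we have $\Omega=dF$, where $F$ is a holomorphic function of $g_O$ that vanishes at $O$. By the chain rule, its derivatives in isometric charts satisfy $|F^{(k)}|\le Ct^{\gamma-k}$ for $k=0,1,2$ at distance $t\le2R$ from $O$. The case $k=1$ is the first bound.

If $r\ge8\ell$, then $r/2\le t\le3r/2$ on $Q$. Integrating $F''$ twice along paths in $Q$ gives
\[
|F(y)-F(x)-F'(x)(y-x)|\le C\ell^2r^{\gamma-2}\qquad\text{for all }y\in Q.
\]
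Now \eqref{eq:diagonals}, applied to $\hat\Omega-F'(x)\,dz$, shows that $|\hat\Omega-\Omega|\le C\ell r^{\gamma-2}$ at $x$.

If $r<8\ell$, then $|F|\le C\ell^\gamma$ on $Q$. So \eqref{eq:diagonals} gives $|\hat\Omega|\le C\ell^{\gamma-1}\le Cr^{\gamma-1}$, which suffices because $\ell/(r+\ell)>1/9$.

Finally, if $x$ has distance at least $R$ from $S$, then $Q$ has distance at least $R/2$ from $S$. There the first two derivatives of local primitives of $\Omega$ are bounded, and we argue as in the first case.
\end{proof}

\subsection{The integrated error}\label{sec:integrated}

\begin{definition}
In general, let $\kappa:=\gamma_\Sigma$. In the $h$-adapted case, let $\kappa$ instead be the minimum of $1$ and those $\gamma_O$ that exceed $1/2$. Put
\[
\lambda(h):=\begin{cases}h&\text{if }\kappa>1/2,\\ h|\log h|&\text{if }\kappa=1/2,\\ h^{2\kappa}&\text{if }\kappa<1/2,\end{cases}
\qquad
\mu(h):=\begin{cases}h\sqrt{|\log h|}&\text{if }\kappa=1,\\ h^\kappa&\text{if }\kappa<1.\end{cases}
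\]
\end{definition}

Up to a constant factor, $\lambda$ is the rate in \cite{G23}; in particular, $\lambda(h)=h$ in the $h$-adapted case. We always have $\mu(h)^2\le\lambda(h)$. If $\gamma_\Sigma=1$, then $\Sigma$ is a flat torus by the Gauss--Bonnet theorem, so $\hat\Omega=\Omega$ and all errors below vanish.

\begin{proposition}\label{prop:interpolation}
For holomorphic differentials $\Omega$ and $\Theta$,
\[
\int_\Sigma|\Theta|\,|\hat\Omega-\Omega|\le C\lambda(h)\qquad\text{and}\qquad\|\hat\Omega-\Omega\|\le C\mu(h).
\]
\end{proposition}

\begin{proof}
For $m=1,2$, consider the decreasing function of $\gamma\in(0,1]$ given by
\[
J_m(\gamma):=\int_0^1r^{2\gamma-1}\min\{1,h/r\}^m\,dr=\frac{h^{2\gamma}}{2\gamma}+h^m\int_h^1r^{2\gamma-1-m}\,dr.
\]
Since $J_1(\kappa)\le C\lambda(h)$ and $J_2(\kappa)\le C\mu(h)^2$, it is enough to bound the integral of $|\Theta|^{2-m}|\hat\Omega-\Omega|^m$ by $CJ_m(\kappa)$. We use Lemma~\ref{lem:pointwise} and $\ell/(r+\ell)\le\min\{1,h/r\}$. The disk of radius $R$ around $O$ contributes at most $CJ_m(\min\{1,\gamma_O\})$, and the complement of these disks at most $Ch^m\le CJ_m(1)$. This settles the general case.

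It remains to treat a singularity with $\gamma=\gamma_O\le1/2$ in the $h$-adapted case. The ends of the longest side $uv$ lie within distance $r+4\ell$ of $O$. At distance $t$ from $O$, the chart $g_O$ multiplies lengths by $\gamma t^{\gamma-1}$. So the preimage of the segment from $g_O(u)$ to $g_O(v)$ has length at most $\gamma^{-1}h(r+4\ell)^{1-\gamma}$. This bounds $\ell$, because straight segments in a cone of angle at least $2\pi$ are shortest paths. Hence $\ell/(r+\ell)\le C\min\{1,h/r^\gamma\}$, and the substitution $s=r^\gamma$ shows that the disk contributes at most $CJ_m(1)$.
\end{proof}

\section{Convergence of the discrete period matrix}\label{sec:convergence}

We now combine Lemma~\ref{lem:bilinear} with Proposition~\ref{prop:interpolation}. The main theorem is proved in Section~\ref{sec:main}, and two further results of \cite{G23} are recovered in Section~\ref{sec:consequences}.

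\subsection{The convergence theorem}\label{sec:main}

\begin{theorem}\label{th:main}
For every $\phi$-regular discretization of $\Sigma$ with $h\le R/8$,
\[
\|\Pi-\Pi_\Sigma\|\le C\lambda(h),
\]
and each of the four matrices
\begin{equation}\label{eq:blocks}
\begin{gathered}
\Pi^{B,W}+\Pi^{B,B}-\Pi_\Sigma,\qquad\Pi^{W,B}+\Pi^{W,W}-\Pi_\Sigma,\\
\Pi^{B,W}-\Pi^{W,B},\qquad\Pi^{B,B}-\Pi^{W,W}
\end{gathered}
\end{equation}
has norm at most $C\mu(h)$. In particular, all five matrices tend to zero as $h\to0$.
\end{theorem}

\begin{proof}
Put $\varepsilon_k:=\hat\Omega_k-\Omega_k$ and $\eta_k:=\omega_k-\hat\Omega_k$. The discrete differential $\eta_k$ is closed and has no $a$-periods. Since $\omega_k$ and $\Omega_k$ are of type $(1,0)$, we have $\eta_k^{0,1}=-\varepsilon_k^{0,1}$. Lemma~\ref{lem:bilinear} and Proposition~\ref{prop:interpolation} give
\begin{equation}\label{eq:L2}
\|\eta_k\|\le\sqrt2\,\|\varepsilon_k\|\le C\mu(h),\qquad\text{hence}\qquad\|\omega_k-\Omega_k\|\le C\mu(h).
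\end{equation}
The bilinear identity \eqref{eq:bilinear} picks out the $b$-periods of $\eta_k$:
\begin{equation}\label{eq:periods}
(\Pi^W-\Pi_\Sigma)_{jk}=\{\omega_j,\eta_k\},\qquad(\Pi^B-\Pi_\Sigma)_{jk}=-\{\eta_k,\omega_j\}.
\end{equation}
As $|e_Q||e_Q^*|\le2\area(Q)/\sin\phi$, the Cauchy--Schwarz inequality bounds both numbers by $C\|\omega_j\|\|\eta_k\|\le C\mu(h)$. This proves the claim for the first two matrices in \eqref{eq:blocks}. The other two are the symmetric and the antisymmetric part of $\Pi^B-\Pi^W$, because $\tilde\Pi$ is symmetric.

Averaging the two equations \eqref{eq:periods} and using \eqref{eq:wedge}, we obtain
\begin{equation}\label{eq:error}
(\Pi-\Pi_\Sigma)_{jk}=\int_\Sigma\omega_j\wedge\eta_k=-\int_\Sigma\omega_j\wedge\varepsilon_k.
\end{equation}
By Proposition~\ref{prop:interpolation} and \eqref{eq:L2}, its modulus is at most
\[
\int_\Sigma|\omega_j||\varepsilon_k|\le\int_\Sigma|\Omega_j||\varepsilon_k|+\|\omega_j-\Omega_j\|\|\varepsilon_k\|\le C\lambda(h)+C\mu(h)^2\le C\lambda(h).\qedhere
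\]
\end{proof}

\subsection{Orthodiagonal surfaces and Dirichlet energies}\label{sec:consequences}

For a closed $\omega$, define the closed differential $\omega^\dagger$ by
\[
\omega^\dagger(e_Q):=\overline{\omega(e_Q)},\qquad\omega^\dagger(e_Q^*):=-\overline{\omega(e_Q^*)}.
\]
If $\omega$ is discrete holomorphic for the weights $\rho_Q$, then $\omega^\dagger$ is discrete holomorphic for the weights $\bar\rho_Q$.

\begin{corollary}\label{cor:orthodiagonal}
If $\Lambda$ is orthodiagonal, then $\Pi^{B,B}$ and $\Pi^{W,W}$ lie within $C\lambda(h)$ of $\re\Pi_\Sigma$, and $\Pi^{B,W}$ and $\Pi^{W,B}$ lie within $C\lambda(h)$ of $i\im\Pi_\Sigma$.
\end{corollary}

\begin{proof}
Now $\dagger$ preserves discrete holomorphicity. Comparing $a$-periods gives $(\omega_k^B)^\dagger=\omega_k^B$ and $(\omega_k^W)^\dagger=-\omega_k^W$. So $\Pi^{B,B},\Pi^{W,W}$ are real and $\Pi^{B,W},\Pi^{W,B}$ are purely imaginary. With $\omega_j^\dagger=\omega_j^B-\omega_j^W$ in place of $\omega_j$, the computation \eqref{eq:error} reads $(\Pi^B-\Pi^W)_{jk}=2\int_\Sigma\omega_j^\dagger\wedge\varepsilon_k$. This is $O(\lambda(h))$, since $|\omega_j^\dagger|=|\omega_j|$ pointwise. Hence $\Pi^B$ and $\Pi^W$ both equal $\Pi_\Sigma+O(\lambda(h))$, and we take real and imaginary parts.
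\end{proof}

The convergence of energies, from which \cite{G23} starts, follows in the same way.

\begin{corollary}\label{cor:energy}
Let $\Omega$ be holomorphic, and let $\omega$ be discrete holomorphic. Suppose that all black and white periods of $\omega$ have the same real parts as the corresponding periods of $\Omega$. Then $\left|\|\omega\|^2-\|\Omega\|^2\right|\le C\lambda(h)$.
\end{corollary}

\begin{proof}
Put $\varepsilon:=\hat\Omega-\Omega$ and $\eta:=\omega-\hat\Omega$. All periods of $\eta+\bar\eta$ vanish, so $\int\xi\wedge(\eta+\bar\eta)=0$ for every closed discrete differential $\xi$. The choice $\xi=\eta$ gives $\int\eta\wedge\bar\eta=0$, and thus $\|\eta\|\le\sqrt2\|\varepsilon\|$ as before. The choice $\xi=\hat\Omega$ gives $\int\Omega\wedge\bar\eta=\int\Omega\wedge\varepsilon-\int\varepsilon\wedge(\eta+\bar\eta)=O(\lambda(h))$. Therefore
\[
\|\omega\|^2-\|\Omega\|^2=2\re\left(i\int_\Sigma\Omega\wedge(\bar\varepsilon+\bar\eta)\right)+\|\varepsilon+\eta\|^2=O(\lambda(h)).\qedhere
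\]
\end{proof}

\section{The rate of convergence of the blocks}\label{sec:example}

This chapter shows that $\mu$ cannot be replaced by $\lambda$ in Theorem~\ref{th:main}. The idea is that $\omega_k^B-\omega_k^W$ is governed by the conjugate weights $\bar\rho_Q$, and these may discretize another surface with a much larger cone angle.

\begin{proposition}\label{prop:example}
Let $0<\gamma\le2/3$ and $\delta>0$. There are a polyhedral torus $\Sigma$ with $\gamma_\Sigma=\gamma$, an angle $\phi>0$, and a sequence of $\phi$-regular discretizations of $\Sigma$ with $h\to0$ and $|\Pi^{B,W}-\Pi^{W,B}|\ge h^{\gamma+\delta}$.
\end{proposition}

For $\delta<\min\{\gamma,1-\gamma\}$, we have $\lambda(h)=o(h^{\gamma+\delta})$. If $\gamma>1/2$, every discretization is $h$-adapted, so the linear rate for the blocks fails in the adapted case as well.

\begin{proof}
\emph{Two tori.} Take a triangulation of the torus whose largest vertex degree $N$ is attained at $O$. By subdividing triangles, we make $N$ so large that
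\[
\theta:=\frac{2\pi}{N\gamma}<\frac\pi2\qquad\text{and}\qquad\gamma':=\frac{2\pi}{N(\pi-\theta)}<\delta.
\]
Join the center of each triangle to its three corners and delete the old edges. Realize each resulting cell as a unit rhombus with angle $\theta$ at its two old vertices. This defines $\Sigma$. Using $\pi-\theta$ instead of $\theta$ defines $\Sigma'$. On both surfaces, the cone angle is less than $3\pi$ at the centers and at least $3\pi$ at $O$. So it is largest at $O$, and $\gamma_\Sigma=\gamma$, $\gamma_{\Sigma'}=\gamma'$.

\emph{Conjugate discretizations.} Cut each rhombus into $n^2$ rhombi of side $1/n$. Color their corners black and their centers white, and join each center to its four corners. These segments are the edges of discretizations $\Lambda$ of $\Sigma$ and $\Lambda'$ of $\Sigma'$. Each black diagonal is the common side of two small rhombi, so $2i\rho_Q=\exp(i\alpha)+\exp(i\beta)$, where $\alpha$ and $\beta$ are angles of these rhombi. Passing to $\Sigma'$ replaces both angles by their supplements. Hence $\rho_Q'=\bar\rho_Q$.

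\emph{A perturbation.} Put $K:=\log n$, $r:=K/n$, and $\tau:=\exp(i\theta)$. For $s,t\ge0$, let $u:=s+\tau t$ and $v:=s-\tau t$. We use $(s,t)$ as coordinates on one unit rhombus at $O$, through the isometric charts $z=ru$ on $\Sigma$ and $z'=r\bar v$ on $\Sigma'$. In these coordinates, the small rhombi form a square grid of mesh $1/K$.

The operator $L:=\partial_t+\tau\partial_s$ satisfies $Lu=2\tau$ and $Lv=0$. Thus we can fix a smooth complex function $\chi$ with compact support in $(1,2)^2$ such that $|\chi|\le\frac14\sin\theta$ and
\[
I:=\iint u^{\gamma-1}v^{\gamma'-1}L\chi\,ds\,dt=2\tau(1-\gamma)\iint u^{\gamma-2}v^{\gamma'-1}\chi\,ds\,dt\ne0,
\]
where the powers are principal values. For large $n$, let $\Lambda^\circ$ be the discretization of $\Sigma$ obtained from $\Lambda$ by moving each white vertex $(s,t)$ of this rhombus by $\chi(s,t)/n$ in the chart $z$. A vertex moves by at most half the inradius of its small rhombus. So $\Lambda$, $\Lambda'$, and $\Lambda^\circ$ are $\phi$-regular with $\phi$ independent of $n$, their edges are at most $2/n$ long, and their faces have areas comparable to $n^{-2}$.

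\emph{An exact formula.} Let $D$ and $D^\circ$ be the values of $\Pi^{B,W}-\Pi^{W,B}$ for $\Lambda$ and $\Lambda^\circ$. Let $\omega'=p'_Q\,dz'$ and $\omega^\circ=p_Q^\circ\,dz$ be the differentials $\omega_1$ of $\Lambda'$ and $\Lambda^\circ$. We regard them as cochains on the quad-graph common to all three discretizations. Then $\xi:=(\omega')^\dagger$ is discrete holomorphic on $\Lambda$, so it equals $\omega_1^B-\omega_1^W$. In genus one, $\Pi^{B,B}=\Pi^{W,W}$ by symmetry. Hence $B^B(\xi)+B^W(\xi)=-D$ and $B^B(\omega^\circ)-B^W(\omega^\circ)=D^\circ$. The combinatorial identity \eqref{eq:bilinear} now gives
\begin{equation}\label{eq:variation}
D-D^\circ=\{\xi,\omega^\circ\}-\{\omega^\circ,\xi\}=\sum_Qp_Q^\circ\,\overline{p'_Q}\;\overline{e'_Q}\,\Delta_Q,
\end{equation}
where $e_Q'$ is the black diagonal in $\Lambda'$ and $\Delta_Q$ is the change of $e_Q^*$ from $\Lambda$ to $\Lambda^\circ$.

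\emph{Asymptotics.} For large $n$, only the $O(K^2)$ faces whose black diagonal has its midpoint in $[1,2]^2$ contribute to \eqref{eq:variation}. We sum over these faces and evaluate functions of $(s,t)$ at the midpoints. If the black diagonal points in the $s$-direction, then $e'_Q=1/n$ and $e_Q^*=\tau/n$. If it points in the $t$-direction, then $e_Q'=-\bar\tau/n$ and $e_Q^*=-1/n$. In these two cases, uniformly in $Q$,
\[
\overline{e'_Q}\,\Delta_Q=\frac{r^2}{K^3}\left(\partial_t\chi+o(1)\right)\qquad\text{and}\qquad\overline{e'_Q}\,\Delta_Q=\frac{r^2}{K^3}\left(\tau\partial_s\chi+o(1)\right),
\]
respectively. On a torus, $\Omega_1$ has no zeros. So $\Omega_1=cz^{\gamma-1}(1+o(1))\,dz$ as $z\to0$, with $c\ne0$. By \eqref{eq:L2}, $\|\omega^\circ-\Omega_1\|\le Cn^{-\gamma}=o(r^\gamma)$. The same reasoning applies on $\Sigma'$. Since the faces have areas comparable to $r^2/K^2$, we obtain, with some $c'\ne0$,
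\[
\frac1{K^2}\sum_Q\left|r^{1-\gamma}p_Q^\circ-cu^{\gamma-1}\right|^2\to0,\qquad
\frac1{K^2}\sum_Q\left|r^{1-\gamma'}\overline{p_Q'}-c'v^{\gamma'-1}\right|^2\to0.
\]
By the Cauchy--Schwarz inequality, we may insert these approximations into \eqref{eq:variation} at the cost of an error $o(r^{\gamma+\gamma'}/K)$. The two kinds of faces then give Riemann sums for the two terms of $I$, so
\[
D-D^\circ=\frac{r^{\gamma+\gamma'}}{K}\left(cc'I+o(1)\right).
\]
We have $r^{\gamma+\gamma'}/K\ge n^{-\gamma-\gamma'}/\log n$ and $\gamma'<\delta$. Thus, for every large $n$, one of $|D|$ and $|D^\circ|$ exceeds $(2/n)^{\gamma+\delta}\ge h^{\gamma+\delta}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Interpolation along the diagonals preserves closedness and periods exactly. For this reason no consistency error appears, and the bilinear identity reduces the convergence theorem to Lemma~\ref{lem:pointwise}.

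Formula \eqref{eq:error} also explains why there are two rates. The error of $\Pi$ is the interpolation error tested against $\omega_j^B+\omega_j^W$, which is close to a holomorphic differential of $\Sigma$. The difference of black and white periods is the same error tested against $\omega_j^B-\omega_j^W$. The two test differentials have equal modulus when the diagonals are orthogonal, but in general the second can concentrate much more strongly at a singularity.

\end{document}
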